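\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbf L}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\EE}{\mathbb E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\KV}{K_0(\mathrm{Var}_k)}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\title{A G\"ottsche formula for logarithmic Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the class in the Grothendieck ring of varieties of the logarithmic Hilbert scheme of points of a surface with a simple normal crossings boundary. This space depends on a polyhedral subdivision. For every admissible subdivision we express its class through logarithmic symmetric products. For the standard subdivision we obtain a closed generating series: it is an average of motivic Euler products, and takes the form of a partial theta series attached to the dual graph of the boundary. This gives all the Betti and Hodge numbers. After inverting $\LL-1$, the generating series is computed in every dimension in terms of punctual Hilbert schemes.
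\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, $X$ a smooth projective $k$-variety of dimension $d$, and $D=D_1+\dots+D_r$ a simple normal crossings divisor on $X$, with complement $U$. For a quasi-projective variety $Y$ put
\[
Z_Y(t)=\sum_{n\ge0}[\Sym^nY]\,t^n,\qquad H_Y(t)=\sum_{n\ge0}[\Hilb^nY]\,t^n .
\]
If $Y$ is a smooth surface, G\"ottsche's formula \cite{G1,G2} reads
\begin{equation}\label{eq:G}
H_Y(t)=\prod_{j\ge1}Z_Y(\LL^{j-1}t^j).
\end{equation}

The logarithmic Hilbert scheme compactifies $\Hilb^nU$ by expanding $X$ whenever points approach $D$. It was constructed by Li and Wu \cite{LW} for smooth $D$, and by Maulik and Ranganathan \cite{MR} in general; see also \cite{KH}. For surfaces it is the space in which the boundary conditions of logarithmic Donaldson--Thomas theory lie. A basic problem is to find the counterpart of \eqref{eq:G}, and in particular the Betti numbers. Setayesh \cite{Se} found the Betti numbers for a surface with a smooth divisor, and Arena and Song \cite[Theorem E]{AS} recently found the motivic series for curves. To our knowledge, no such formula was available when components of $D$ meet. There are two new features in that case. The space depends on a subdivision $\Delta$ of the space of tropical $n$-tuples. Moreover, the expansions along different components of $D$ interact, so the count no longer reduces to a geometric series.

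We solve this problem for an arbitrary boundary. Write $\Hilb^n_\Delta(X|D)$ for the coarse space of the model attached to $\Delta$. We omit $\Delta$ for the \emph{grid model}, which is obtained by expanding along each $D_i$ independently.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item\label{it:1} Suppose $d=2$. For every model whose subdivision $\Delta$ is admissible, we have in $\KV$
\[
[\Hilb^n_\Delta(X|D)]=\sum_{\lambda\vdash n}\LL^{\,n-\ell(\lambda)}\,[X^{(\lambda)}_\Delta].
\]
\item\label{it:2} Suppose $d=2$, and put $Q(m)=\sum_{i<j}(D_i\cdot D_j)\,m_im_j$ and
\[
B_i(t)=\prod_{j\ge1}\frac{Z_{D_i^\circ}(\LL^jt^j)}{Z_{D_i^\circ}(\LL^{j-1}t^j)},\qquad
\Theta(t)=\prod_{j\ge1}\frac{(1-\LL^jt^j)^2}{(1-\LL^{j-1}t^j)(1-\LL^{j+1}t^j)}.
\]
Then we have in $\KV[[t]]$
\begin{equation}\label{eq:main}
\sum_{n\ge0}[\Hilb^n(X|D)]\,t^n=H_U(t)\;\EE\Big(\Theta(t)^{Q(m)}\prod_{i=1}^rB_i(t)^{m_i}\Big).
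\end{equation}
\item\label{it:3} For arbitrary $d$, after inverting $\LL-1$,
\[
\sum_{n\ge0}[\Hilb^n(X|D)]\,t^n=\EE\Big(R_d(t)^{\sum_Jm_J(\LL-1)^{|J|}[D_J^\circ]}\Big).
\]
\end{enumerate}
\end{thm}

The notation is as follows. For $J\subset\{1,\dots,r\}$, the stratum $D_J^\circ$ consists of the points that lie on $D_i$ exactly for $i\in J$, and $m_J=\prod_{i\in J}m_i$. The space $X^{(\lambda)}_\Delta$ is a logarithmic modification of $X^{\ell(\lambda)}$, divided by the permutations of equal parts of $\lambda$. Admissibility is defined in Section \ref{sec:log}, and can always be achieved by refining $\Delta$. The series $R_d$ lists the punctual Hilbert schemes of $\A^d$, and its power is a motivic Euler product. Finally, $\EE$ is applied to each coefficient of $t^n$; it is the linear form on polynomial functions of $m\in\N^r$ given by
\begin{equation}\label{eq:E}
\EE\binom{m_1}{c_1}\cdots\binom{m_r}{c_r}=(\LL-1)^{-(c_1+\dots+c_r)}.
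\end{equation}
Expanded in powers of $\LL^{-1}$, it is the average $\EE f=(1-\LL^{-1})^r\sum_m\LL^{-|m|}f(m)$.

No localization is needed in \eqref{eq:main}. Its right-hand side is to be computed with $\LL$ and the symmetric powers of $U$ and of the $D_i^\circ$ as independent variables. We prove that the denominators then cancel, and that the resulting integral polynomials evaluate to the classes on the left.

As consequences we obtain the Hodge numbers (Corollary \ref{cor:hodge}) and an integral formula for the Euler characteristics (Proposition \ref{prop:euler}). For a surface with singular boundary the latter grow factorially, at a rate read off from the dual graph (Corollary \ref{cor:growth}). For $d\ge3$ we do not remove the localization, and the punctual classes remain as inputs, as they do when $D=\varnothing$.

The proof has three ingredients.
\begin{enumerate}
\item The stratification by tropical type, whose strata are quotients by tori. Such stratifications are used to compute classes of spaces of logarithmic stable maps in \cite{Ka,Ru}.
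\item An equivariant form of G\"ottsche's argument \cite{G2}, together with a geometric way of dividing by $\LL-1$.
\item A M\"obius inversion that removes the stability condition and leaves motivic Euler products. Passing to a torus torsor and then inverting is also the method used in \cite{Bo} for maps to toric varieties.
\end{enumerate}

Section \ref{sec:quot} treats torus quotients and Euler products, and Section \ref{sec:mob} the inversion formula. Section \ref{sec:log} describes the moduli spaces. The theorem and its consequences are proved in Section \ref{sec:proof}.

\section{Torus quotients and motivic Euler products}\label{sec:quot}

\subsection{Reminders and notation}

Algebraic spaces of finite type have classes in $\KV$. Since $k$ has characteristic zero, a morphism that is bijective on $k$-points preserves the class. We write $\LL=[\A^1]$.

For a finitely supported family $b=(b_j)$ of natural numbers, put $\fS_b=\prod\fS_{b_j}$, and let $Y^b_*\subset\prod Y^{b_j}$ be the locus where all coordinates are distinct. If $A(t)=1+\sum_{j\ge1}[A_j]t^j$, the motivic Euler product over $Y$ with local factor $A$ is
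\[
A(t)^{[Y]}=\sum_b\Big[\Big(Y^b_*\times\prod_jA_j^{b_j}\Big)/\fS_b\Big]\,t^{\sum jb_j}.
\]
It depends only on $A(t)$ and $[Y]$, and it turns sums of exponents into products \cite{GLM1}. Let $R_{d,j}$ be the variety of subschemes of length $j$ of $\A^d$ supported at the origin, and put $R_d(t)=\sum_{j\ge0}[R_{d,j}]t^j$. By \cite{GLM2}, if $Y$ is smooth and quasi-projective of pure dimension $d$, then
\begin{equation}\label{eq:GLM}
H_Y(t)=R_d(t)^{[Y]}.
\end{equation}

If a partition $\lambda$ has $a_j$ parts equal to $j$, we put $\ell(\lambda)=\sum a_j$, $\fS_\lambda=\prod\fS_{a_j}$ and $Y^{(\lambda)}=\prod_j\Sym^{a_j}Y$.

\subsection{Classes of orbit spaces}

The following generic slice lemma is standard.

\begin{lem}\label{lem:slice}
Let a torus $T$ act on a variety $Y$, and let $V$ be an equivariant vector bundle on $Y$. Then $Y$ has a finite partition into stable locally closed subvarieties of the form $(T/K)\times B$, with $K\subset T$ a closed subgroup and $T$ acting trivially on $B$. One can arrange that over each of them $V\simeq(T\times^KV_0)\times B$ for a representation $V_0$ of $K$.
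\end{lem}

\begin{proof}
By noetherian induction it suffices to find one nonempty open subset of this form. By Sumihiro's theorem we may assume that $Y$ is irreducible and affine. Let $K$ be the kernel of the action. Choose semi-invariant rational functions whose weights form a basis of the character group of $T/K$. On the open set where they are invertible, they define an equivariant map to $T/K$. Take for $B$ the fibre over the identity. The bundle $V|_B$ is a sum of weight bundles for $K$, and these become trivial after shrinking $B$.
\end{proof}

We define $[Y/T]=\sum[B]$, summing over the pieces. The stable subvarieties of $(T/K)\times B$ correspond to the subvarieties of $B$. Hence this class does not depend on the partition, is additive in $Y$, and is preserved by bijective equivariant morphisms. If an invariant morphism $Y\to M$ identifies $M(k)$ with the set of orbits, then $[M]=[Y/T]$. We call an action \emph{almost free} if its stabilizers are finite.

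\begin{lem}\label{lem:quot}
Let $Y$ be an almost free $T$-variety and $V$ an equivariant vector bundle of rank $e$ on $Y$.
\begin{enumerate}
\item If a homomorphism of tori $T'\to T$ has finite kernel, then
$[Y/T']=(\LL-1)^{\dim T-\dim T'}[Y/T]$. In particular $[Y]=(\LL-1)^{\dim T}[Y/T]$.
\item We have $[V/T]=\LL^e[Y/T]$.
\item Suppose that $\Gm$ acts linearly on the fibres of $V$ with positive weights, commuting with $T$. Then
$[(V\smallsetminus0)/(T\times\Gm)]=(1+\LL+\dots+\LL^{e-1})[Y/T]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:slice}, applied to $T\times\Gm$ for the last assertion, we may assume $Y=T/K$ with $K$ finite. The quotient of $T/K$ by $T'$ is a torus of dimension $\dim T-\dim T'$, which gives (1).

Diagonalize $V_0$ and partition it into the coordinate tori $\Gm^I$, for $I\subset\{1,\dots,e\}$. The quotient $\Gm^I/K$ is a torus of dimension $|I|$. For $I\neq\varnothing$, the quotient $\Gm^I/(K\times\Gm)$ is a torus of dimension $|I|-1$. Summing over $I$ gives (2) and (3).
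\end{proof}

We shall divide by $\LL-1$ only in polynomial rings. Let $\Lambda$ be a polynomial ring over $\Z[\LL]$, with a morphism of $\Z[\LL]$-algebras $\mathrm{ev}\colon\Lambda\to\KV$.

\begin{defi}\label{def:rep}
An element $f\in\Lambda$ \emph{represents} an almost free $T$-variety $Y$ if $f=(\LL-1)^{\dim T}f'$, with $f'\in\Lambda$ and $\mathrm{ev}(f')=[Y/T]$.
\end{defi}

Representatives can be added and subtracted along stable partitions. If $f_1$ represents a $T_1$-variety and $f_2$ a $T_2$-variety, then $f_1f_2$ represents their product as a $(T_1\times T_2)$-variety. If $f$ represents $Y$, then by Lemma \ref{lem:quot} it also represents $Y$ as a $T'$-variety, while $\LL^ef$ represents $V$ and $(\LL^e-1)f$ represents the $(T\times\Gm)$-variety $V\smallsetminus0$.

\subsection{Symmetric powers of a torsor}

Let $Y_0$ be a quasi-projective variety with line bundles $N_1,N_2,\dots$. Let $Y_s$ be the fibre product over $Y_0$ of the $N_i\smallsetminus0$ for $i\le s$. It is a $\Gm^s$-torsor. Choose $\zeta_0\in1+t\Lambda[[t]]$ with $\mathrm{ev}(\zeta_0)=Z_{Y_0}$, and define
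\begin{equation}\label{eq:zeta}
\zeta_s(t)=\sum_n\zeta_{s,n}t^n=\zeta_{s-1}(\LL t)/\zeta_{s-1}(t).
\end{equation}

\begin{prop}\label{prop:sym}
For $n\ge1$, the element $\zeta_{s,n}$ represents the $\Gm^s$-variety $\Sym^nY_s$.
\end{prop}

\begin{proof}
The action is almost free, because a nonempty finite subset of a torsor has finite stabilizer. We use induction on $s$ and then on $n$. The case $s=0$ is the choice of $\zeta_0$.

Let $N$ be the total space of the pullback of $N_s$ to $Y_{s-1}$. It is the disjoint union of $Y_s$ and the zero section, so
\begin{equation}\label{eq:dec}
\Sym^nN\smallsetminus\Sym^nY_{s-1}=\coprod_{a=1}^n\Sym^aY_s\times\Sym^{n-a}Y_{s-1}.
\end{equation}
Stratify $\Sym^nY_{s-1}$ by multiplicities, that is, by the varieties $(Y_{s-1})^b_*/\fS_b$ with $\sum jb_j=n$. The elementary symmetric functions identify the fibre of $\Sym^nN$ over a cycle $\sum j_yy$ with $\bigoplus_y\bigoplus_{i=1}^{j_y}N_y^{\otimes i}$. Since $\fS_b$ acts freely on $(Y_{s-1})^b_*$, these spaces form an equivariant vector bundle of rank $n$ on each stratum. The last factor $\Gm$ acts on it with positive weights. Thus the left-hand side of \eqref{eq:dec} is represented by $(\LL^n-1)\zeta_{s-1,n}$.

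For $a<n$, the term of index $a$ is represented by $\zeta_{s,a}\zeta_{s-1,n-a}$: apply the induction hypothesis and restrict along the injection $\Gm^s\to\Gm^s\times\Gm^{s-1}$. By \eqref{eq:zeta},
\[
\sum_{a=1}^n\zeta_{s,a}\zeta_{s-1,n-a}=(\LL^n-1)\zeta_{s-1,n}.
\]
The remaining term is therefore represented by $\zeta_{s,n}$.
\end{proof}

\subsection{Hilbert schemes of a torsor}

\begin{prop}\label{prop:hilb}
Let $Y$ be a smooth quasi-projective surface which is a torsor under a torus $T$ over a variety $Y_0$. There are finitely many $T$-varieties $W_b$, equivariant vector bundles $V_b\to W_b$, and bijective equivariant morphisms
\[
\coprod_bV_b\to\Hilb^nY,\qquad\coprod_bW_b\to\coprod_{\lambda\vdash n}Y^{(\lambda)},
\]
such that each $W_b$ maps to a single $Y^{(\lambda)}$, and $V_b$ then has rank $n-\ell(\lambda)$.
\end{prop}

\begin{proof}
Partition $Y_0$ into locally closed subsets, each contained in an open set which has \'etale coordinates $u_i$ and over which $Y$ is trivial, with fibre coordinates $z_i\in\Gm$. Let $Y'$ be the disjoint union of the inverse images of these subsets.

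For $y\in Y'$, the functions $u_i-u_i(y)$ and $z_i/z_i(y)-1$ identify the infinitesimal neighbourhoods of $y$ in $Y$ with those of the origin in $\A^2$. These identifications vary algebraically with $y$ and are invariant under $T$. They give equivariant morphisms $Y'\times R_{2,j}\to\Hilb^jY$, where $T$ acts trivially on $R_{2,j}$. Each is a bijection onto the set of subschemes supported at one point.

By \cite{ES}, $R_{2,j}$ has a partition into cells $C_\nu\simeq\A^{j-\ell(\nu)}$ indexed by the partitions $\nu$ of $j$. Let $b=(b_\nu)$ run over the families indexed by nonempty partitions with $\sum b_\nu|\nu|=n$, and put
\[
W_b=(Y')^b_*/\fS_b,\qquad V_b=\Big((Y')^b_*\times\prod_\nu C_\nu^{b_\nu}\Big)/\fS_b.
\]
The group $\fS_b$ acts freely on the base and linearly on the fibre. Hence $V_b$ is an equivariant vector bundle on $W_b$, of rank $n-\sum b_\nu\ell(\nu)$. Taking unions of punctual subschemes gives the first bijection.

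A point of $\coprod_\lambda Y^{(\lambda)}$ amounts to a partition $\nu(y)$ for each $y\in Y$, of total size $n$: the number of parts of $\nu(y)$ equal to $j$ is the multiplicity of $y$ in the $j$-th cycle. Here $\lambda$ is the union of the $\nu(y)$. This gives the second bijection, with $\ell(\lambda)=\sum b_\nu\ell(\nu)$.
\end{proof}

\begin{cor}\label{cor:hilb}
Suppose that the variety $Y_s$ of Proposition \ref{prop:sym} is a smooth surface. For $n\ge1$, the coefficient of $t^n$ in $\prod_{j\ge1}\zeta_s(\LL^{j-1}t^j)$ represents $\Hilb^nY_s$.
\end{cor}

\begin{proof}
This coefficient is $\sum_\lambda\LL^{n-\ell(\lambda)}\prod_j\zeta_{s,a_j}$. By Proposition \ref{prop:sym} and restriction to the diagonal torus, $\prod_j\zeta_{s,a_j}$ represents $Y_s^{(\lambda)}$. Now apply Proposition \ref{prop:hilb} and Lemma \ref{lem:quot}(2).
\end{proof}

\section{A M\"obius inversion formula on grids}\label{sec:mob}

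For $m\in\N^r$ put $\Gamma(m)=\prod_i\{0,\dots,m_i\}$. For $a\in\Gamma(m)$ put $J(a)=\{i:a_i>0\}$. A function $w\colon\Gamma(m)\to\N$ is \emph{full} if, for all $i$ and all $1\le j\le m_i$, there is an $a$ with $a_i=j$ and $w(a)>0$. We write $|w|=\sum w(a)$ and $\binom mc=\prod_i\binom{m_i}{c_i}$.

Let $A$ be a commutative $\Z[\LL]$-algebra. For each $J\subset\{1,\dots,r\}$, fix a series $h_J=\sum h_{J,n}t^n\in1+tA[[t]]$. Put
\[
F(m)=\prod_Jh_J^{m_J},\qquad S_m=\sum_{w\text{ full}}t^{|w|}\prod_{a\in\Gamma(m)}h_{J(a),w(a)}.
\]
A full function satisfies $|w|\ge\max m_i$, so only finitely many $S_m$ contribute to a given power of $t$.

\begin{lem}\label{lem:mob}
We have
\[
F(m)=\sum_c\binom mcS_c,\qquad S_c=\sum_{m\le c}(-1)^{|c|-|m|}\binom cmF(m).
\]
Consequently
\[
\sum_c(\LL-1)^{-|c|}S_c=\EE F,\qquad\sum_c(-1)^{|c|}S_c=\prod_Jh_J^{(-1)^{|J|}}.
\]
\end{lem}

\begin{proof}
Exactly $m_J$ elements $a\in\Gamma(m)$ satisfy $J(a)=J$. Hence $F(m)$ is given by the same sum as $S_m$, extended to all functions $w$.

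Given $w$, let $I_i\subset\{1,\dots,m_i\}$ be the set of nonzero values of $a_i$ on its support, and put $c_i=|I_i|$. Renumbering each $I_i$ in increasing order gives a full function on $\Gamma(c)$ with the same contribution. Conversely, the sets $I_i$ and this full function determine $w$. This proves the first identity. The second is M\"obius inversion on a product of Boolean lattices. The same inversion shows that expansions in the $\binom mc$ are unique, so $\EE$ is well defined, and the third identity follows from \eqref{eq:E}.

For the last identity we may take the $h_{J,n}$ to be indeterminates over $\Z$. The first identity is then, coefficientwise, an identity of polynomials in $m$ with rational coefficients. Evaluate it at $m=(-1,\dots,-1)$.
\end{proof}

\section{Logarithmic Hilbert schemes}\label{sec:log}

\subsection{Models and their strata}

Put $T_J=\Gm^J$. Let $X_J\to D_J^\circ$ be the $T_J$-torsor defined by the normal bundles of the $D_i$, $i\in J$. It is smooth of pure dimension $d$, or empty, and
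\begin{equation}\label{eq:XJ}
[X_J]=(\LL-1)^{|J|}[D_J^\circ].
\end{equation}
Let $\Sigma\subset\R^r$ be the union of the orthants $\R_{\ge0}^J$ with $D_J^\circ\neq\varnothing$. This is the cone complex of $(X,D)$ under the usual convention that the intersections of the $D_i$ are connected. Connectedness plays no role in our proofs.

\begin{defi}
An $\fS_n$-invariant rational polyhedral subdivision $\Delta$ of $\Sigma^n$ is \emph{admissible} if each diagonal $\{x_a=x_b\}$ is a union of cones, and every permutation preserving a cone fixes it pointwise.
\end{defi}

Let $\delta$ be a cone of such a subdivision. A point of its relative interior defines a cycle $\sum_vn_vx_v$ on $\Sigma$, where the $x_v$ are distinct and $x_v\in\R_{>0}^{J_v}$. The data $(n_v,J_v)$ depend only on $\delta$. The linear span of $\delta$ defines a subtorus $T_\delta\subset\prod_vT_{J_v}$ of dimension $\dim\delta$. It acts almost freely on
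\[
Y_\delta=\prod_v\Hilb^{n_v}X_{J_v}.
\]

We use the following facts from the constructions in \cite{MR,KH}; the torus action is described in \cite{CN}. A model of the logarithmic Hilbert scheme is a proper Deligne--Mumford stack. It is specified by a cone structure on the space of tropical configurations, which we record as a subdivision $\Delta$ of $\Sigma^n$ and take to be admissible. It is an open substack of the relative Hilbert scheme of the smooth locus of the universal expansion, over a base which is locally a toric stack with the cones of $\Delta$. It has the stratification
\begin{equation}\label{eq:strata}
\coprod_{\delta\in\Delta/\fS_n}\ (\text{quotient stack of }Y_\delta\text{ by }T_\delta).
\end{equation}
Thus its coarse space has class
\begin{equation}\label{eq:class}
[\Hilb^n_\Delta(X|D)]=\sum_{\delta\in\Delta/\fS_n}[Y_\delta/T_\delta].
\end{equation}
Changing the integral structure of $\Delta$ replaces the $T_\delta$ by isogenous tori, which does not affect this class. The proof of Theorem \ref{thm:main} uses only \eqref{eq:strata}.

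\subsection{The grid model}\label{ss:grid}

The grid subdivision is cut out by the hyperplanes $x_{a,i}=x_{b,i}$. A cone is given by a weak ordering of $0,x_{1,i},\dots,x_{n,i}$ for each $i$. A permutation preserving these orderings fixes the cone pointwise, so the subdivision is admissible. It is also unimodular, with coordinates the gaps between consecutive values.

Let $m_i$ be the number of distinct positive values among the $x_{a,i}$. Then the cone has dimension $|m|$. Its $\fS_n$-orbit is recorded by the full function $w$ on $\Gamma(m)$ which counts the points at each position. The functions that occur are those with $|w|=n$ and with $w(a)=0$ whenever $D^\circ_{J(a)}=\varnothing$.

The corresponding universal expansion is the fibre product over $X$ of Li's universal expansions of the smooth pairs $(X,D_i)$, for which see \cite{ACFW,LW}. Grid expansions are also used in \cite{Mo} for configuration spaces. After removing the singular locus and the boundary, the expansion of size $m$ is $\coprod_{a\in\Gamma(m)}X_{J(a)}$. A subscheme of it is stable exactly when its length function is full.

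\subsection{Logarithmic symmetric products}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$. Embed $\Sigma^\ell$ in $\Sigma^n$ by repeating the $a$-th coordinate $\lambda_a$ times. The image is a union of cones of $\Delta$, so we get an $\fS_\lambda$-invariant subdivision $\Delta_\lambda$ of $\Sigma^\ell$. Let $X^\lambda_\Delta\to X^\ell$ be the associated logarithmic modification, and define
\[
X^{(\lambda)}_\Delta=X^\lambda_\Delta/\fS_\lambda .
\]
The modification is pulled back from a morphism of toric stacks. Therefore, if the interior of a cone $\delta$ of $\Delta_\lambda$ lies in $\prod_a\R_{>0}^{J_a}$, the corresponding stratum of $X^\lambda_\Delta$ is $(\prod_aX_{J_a})/T_\delta$.

\section{Proofs of the main results}\label{sec:proof}

\subsection{The case of surfaces}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:1})]
Choose one cone $\delta$ in each $\fS_n$-orbit. By admissibility, every point of $\Sigma^n/\fS_n$ has exactly one representative in the interior of a chosen cone. A point of $\coprod_\lambda\Sigma^{\ell(\lambda)}/\fS_\lambda$ is a cycle $\sum n_vx_v$ of degree $n$ together with a partition $\lambda^v$ of each $n_v$. Hence the $\fS_\lambda$-orbits of cones of the various $\Delta_\lambda$ correspond to the pairs $(\delta,(\lambda^v)_v)$, with $\lambda$ the union of the $\lambda^v$.

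The group $\fS_\lambda$ embeds in $\fS_n$ by permuting blocks. So the stabilizer of such a cone fixes it pointwise. It therefore equals $\prod_v\fS_{\lambda^v}$ and commutes with $T_\delta$. The corresponding stratum of $X^{(\lambda)}_\Delta$ is thus the space of $T_\delta$-orbits in $\prod_vX_{J_v}^{(\lambda^v)}$.

Now apply Proposition \ref{prop:hilb} to each factor of $Y_\delta$, take products, and use Lemma \ref{lem:quot}(2). We obtain
\[
[Y_\delta/T_\delta]=\sum_{(\lambda^v\vdash n_v)_v}\LL^{\,n-\sum_v\ell(\lambda^v)}\Big[\Big(\prod_vX_{J_v}^{(\lambda^v)}\Big)\Big/T_\delta\Big].
\]
Summing over $\delta$ and using \eqref{eq:class} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:2})]
Let $\Lambda$ be the polynomial ring over $\Z[\LL]$ on symbols for the positive symmetric powers of $U$ and of the $D_i^\circ$. For each $J$, apply \eqref{eq:zeta} with $Y_0=D_J^\circ$. For $\zeta_0$ take the series of symbols if $|J|\le1$, the series $(1-t)^{-D_i\cdot D_j}$ if $J=\{i,j\}$, and $1$ otherwise. Put $h_J=\prod_{j\ge1}\zeta_{|J|}(\LL^{j-1}t^j)$. Since
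\[
\zeta_1(t)=\frac{\zeta_0(\LL t)}{\zeta_0(t)},\qquad\zeta_2(t)=\frac{\zeta_0(\LL^2t)\,\zeta_0(t)}{\zeta_0(\LL t)^2},
\]
the series $h_\varnothing$, $h_{\{i\}}$ and $h_{\{i,j\}}$ are the formal versions of $H_U$, $B_i$ and $\Theta^{D_i\cdot D_j}$. Thus $\EE F$ is the right-hand side of \eqref{eq:main}.

By Corollary \ref{cor:hilb} and restriction to $T_\delta\subset\prod_vT_{J_v}$, the element $\prod_vh_{J_v,n_v}$ represents the $T_\delta$-variety $Y_\delta$. By Section \ref{ss:grid} and Lemma \ref{lem:mob}, the coefficient of $t^n$ in $\EE F$ is
\[
\sum_{\delta\in\Delta/\fS_n}(\LL-1)^{-\dim\delta}\prod_vh_{J_v,n_v},
\]
where $\Delta$ is the grid subdivision. By Definition \ref{def:rep}, each summand lies in $\Lambda$ and evaluates to $[Y_\delta/T_\delta]$. We conclude by \eqref{eq:class}.
\end{proof}

For $k=\mathbf C$, let $E\colon\KV\to\Z[x,y]$ be the Hodge--Deligne polynomial. It sends a smooth projective variety to $\sum(-1)^{p+q}h^{p,q}x^py^q$.

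\begin{cor}\label{cor:hodge}
Let $k=\mathbf C$ and $d=2$. Define polynomials $e_{p,q}(m)$ by
\[
\sum_{p,q}e_{p,q}(m)\,x^py^q=\sum_Jm_J(xy-1)^{|J|}E(D_J^\circ).
\]
Then, with $\LL=xy$ in \eqref{eq:E},
\[
\sum_{n,p,q}(-1)^{p+q}h^{p,q}(\Hilb^n(X|D))\,x^py^qt^n
=\EE\prod_{j\ge1}\prod_{p,q}(1-x^{p+j-1}y^{q+j-1}t^j)^{-e_{p,q}(m)}.
\]
Moreover, for every model with $\Delta$ admissible and simplicial, there are isomorphisms of rational Hodge structures
\[
H^i(\Hilb^n_\Delta(X|D))\simeq\bigoplus_{\lambda\vdash n}H^{i-2n+2\ell(\lambda)}(X^\lambda_\Delta)^{\fS_\lambda}(\ell(\lambda)-n).
\]
\end{cor}

\begin{proof}
The relative Hilbert scheme of points of a smooth family of surfaces is smooth over the base. So for simplicial $\Delta$, the spaces $\Hilb^n_\Delta(X|D)$ and $X^{(\lambda)}_\Delta$ are proper with finite quotient singularities, and their cohomology is pure and polarizable. The first formula follows from \eqref{eq:main} and Macdonald's formula $E(Z_Y)=\prod(1-x^py^qt)^{-e_{p,q}}$, where $E(Y)=\sum e_{p,q}x^py^q$. The second follows from Theorem \ref{thm:main}(\ref{it:1}) by separating weights, since polarizable rational Hodge structures are semisimple.
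\end{proof}

For $D=\varnothing$, the second formula is that of G\"ottsche and Soergel \cite{GS}.

\begin{ex}
For $r=1$, the series \eqref{eq:main} is $(\LL-1)H_U/(\LL-B_1)$. This is the case whose Betti numbers are computed in \cite{Se}.

For a toric surface with its full boundary, $H_U=B_i=\Theta$ is the series of $\Gm^2$, studied in \cite{KR}. The formula becomes $\EE\,\Theta^{1+|m|+Q(m)}$. For the plane with three lines in general position, the coefficients of $t^2$ and $t^3$ are
\[
1+5\LL+9\LL^2+5\LL^3+\LL^4,\qquad1+8\LL+35\LL^2+58\LL^3+35\LL^4+8\LL^5+\LL^6.
\]
\end{ex}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:3})]
Take $h_J=H_{X_J}$ in Section \ref{sec:mob}. By Lemma \ref{lem:quot}(1), we have $[Y_\delta/T_\delta]=(\LL-1)^{-\dim\delta}[Y_\delta]$ after inverting $\LL-1$. By \eqref{eq:class} and Section \ref{ss:grid}, the generating series is therefore $\sum_c(\LL-1)^{-|c|}S_c$. This equals $\EE\prod_JH_{X_J}^{m_J}$ by Lemma \ref{lem:mob}. It remains to apply \eqref{eq:GLM} and \eqref{eq:XJ}.
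\end{proof}

For a curve with $r$ marked points this gives $Z_U(t)\big((1-\LL t)/(1-(\LL+1)t)\big)^r$, which is the case treated in \cite{AS}.

The class of the logarithmic Hilbert scheme depends on the model. The following weighted sum of its strata does not.

\begin{prop}
For every $d$ and every admissible $\Delta$, the class $\sum_{\delta\in\Delta/\fS_n}(1-\LL)^{\dim\delta}[Y_\delta/T_\delta]\in\KV$ is the coefficient of $t^n$ in $R_d(t)^{\sum_J(1-\LL)^{|J|}[D_J^\circ]}$.
\end{prop}

\begin{proof}
The class equals $\sum(-1)^{\dim\delta}[Y_\delta]$. When $\delta$ is subdivided, the cones $\delta'$ meeting its interior have $Y_{\delta'}=Y_\delta$. They lie in distinct $\fS_n$-orbits by admissibility, and $\sum(-1)^{\dim\delta'}=(-1)^{\dim\delta}$. So the class is invariant under refinement. By passing to a common refinement we reduce to the grid subdivision, where the last identity of Lemma \ref{lem:mob} applies.
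\end{proof}

\subsection{Euler characteristics}

Let $k=\mathbf C$. Define integers $\omega_j$ by $\chi(R_d(t))=\prod_j(1-t^j)^{-\omega_j}$. Thus $\omega_j=1$ for $d=2$, and $\omega_j=j$ for $d=3$. Put
\[
G_e(t)=\sum_{i,j\ge1}i^{e-1}\omega_j\,t^{ij}.
\]
For surfaces, $G_e=\sum_n\sigma_{e-1}(n)t^n$ is a series of divisor sums.

\begin{prop}\label{prop:euler}
For every $d$, with $s_J=\prod_{i\in J}s_i$ and the integral taken coefficientwise,
\[
\sum_n\chi(\Hilb^n(X|D))\,t^n=\int_{\R_{\ge0}^r}\exp\Big(-\sum_is_i+\sum_J\chi(D_J^\circ)\,s_J\,G_{|J|}(t)\Big)\,ds.
\]
\end{prop}

\begin{proof}
Write $E(R_d)=\exp\sum_{i\ge1}\Omega(x^i,y^i,t^i)/i$, so that $\Omega(1,1,t)=\sum\omega_jt^j$. The map $E$ is compatible with Euler products \cite{GLM2}. It therefore sends the expression under $\EE$ in Theorem \ref{thm:main}(\ref{it:3}) to
\[
\exp\sum_{i\ge1}\frac1i\sum_Jm_J(x^iy^i-1)^{|J|}\,E(D_J^\circ)(x^i,y^i)\,\Omega(x^i,y^i,t^i).
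\]
Put $u=xy-1$ and $s=um$. Each coefficient of this series is a polynomial in $x$, $y$ and $s$. At $x=y=1$ the quotient $(x^iy^i-1)/u$ equals $i$, so the series specializes to $\exp\sum_J\chi(D_J^\circ)s_JG_{|J|}$.

By \eqref{eq:E}, $\EE(s_1^{a_1}\cdots s_r^{a_r})$ is a polynomial in $u$ with constant term $a_1!\cdots a_r!$. This number is the integral of the monomial against $e^{-\sum s_i}ds$.
\end{proof}

\begin{cor}\label{cor:growth}
Suppose that $d=2$ and that $D$ is singular. Let $\mu>0$ be the maximum of $Q$ on the simplex $\{\xi\in\R^r_{\ge0}:\sum\xi_i=1\}$. Then $\chi(\Hilb^n(X|D))>0$ for large $n$, and
\[
\lim_{n\to\infty}\big(\chi(\Hilb^n(X|D))/n!\big)^{1/n}=4\mu.
\]
If any two components of $D$ meet at most once, the limit is $2-2/\kappa$, where $\kappa$ is the largest number of components that meet pairwise.
\end{cor}

\begin{proof}
Write $s=\rho\xi$ with $\xi$ in the simplex. By Proposition \ref{prop:euler}, the Euler characteristic is $\int e^{-\rho}p_n(s)\,ds$, where
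\[
p_n(s)=\sum_{j=0}^ng_j\frac{Q(s)^{n-j}}{(n-j)!},
\]
and $g(t)=\sum g_jt^j$ is defined by
\[
\log g=Q(s)(G_2-t)+\sum_i\chi(D_i^\circ)s_iG_1+\chi(U)G_0 .
\]
Put $K=16/\mu$ and $\tau=K/(\rho+2K)\le1/2$. For $|t|\le\tau$ we have $\log g=O(\rho^2\tau^2+\rho\tau+1)=O(1)$, uniformly in $s$. Hence $g_j=O(\tau^{-j})$.

Let $n\ge4K$, and put
\[
\tilde Q=\max(Q(\xi),\mu/2)\,\max(\rho,n/2)^2,\qquad t_0=n/\tilde Q.
\]
Then $t_0/\tau\le8/(K\mu)=1/2$, so $g_jt_0^j=O(2^{-j})$. Since $n!/(n-j)!\le n^j$, it follows that $p_n(s)=O(\tilde Q^n/n!)$ everywhere.

Let $\mathcal R$ be the region where $Q(\xi)\ge\mu/2$ and $\rho\ge n/2$. There $\tilde Q=Q(s)$, and
\[
\frac{n!\,p_n(s)}{Q(s)^n}=\sum_{j=0}^ng_jt_0^j\,\frac{n!}{(n-j)!\,n^j}=g(t_0)+o(1)
\]
uniformly in $s$. For large $n$ this lies between two positive constants.

Now put
\[
I_n=\int e^{-\rho}\frac{Q(s)^n}{n!}\,ds=\frac{(2n+r-1)!}{n!}\int Q(\xi)^n\,d\xi.
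\]
Then $(I_n/n!)^{1/n}\to4\mu$. The integral of $e^{-\rho}\tilde Q^n/n!$ over the complement of $\mathcal R$ is
\[
O\big((\mu n^2/4)^n/n!\big)+O\big((\mu/2)^n(2n+r-1)!/n!\big).
\]
After division by $n!$, the $n$-th roots of these two bounds tend to $\mu e^2/4$ and $2\mu$, so both are $o(I_n)$. Thus for large $n$ the ratio of the Euler characteristic to $I_n$ lies between two positive constants, which gives the limit.

The last assertion follows from the theorem of Motzkin and Straus \cite{MS}: for a simple graph with clique number $\kappa$, the maximum of $\sum_{\text{edges}}\xi_i\xi_j$ on the simplex is $(1-1/\kappa)/2$.
\end{proof}

\end{document}
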